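\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\title{Surfaces with canonical map of degree $17$, $19$, $21$, $23$ and $26$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{teo}{Theorem}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
When the canonical map of a complex surface of general type is generically finite, its degree is at most $36$. Mendes Lopes and Pardini asked which values up to this bound occur. We construct regular surfaces with $p_g=3$ whose canonical map has any prescribed degree between $12$ and $24$, and a family whose canonical map has degree $26$. The values $17$, $19$, $21$, $23$ and $26$ appear to be new. Together with the known examples of small degree, this gives a positive answer for every degree up to $24$. The first examples are resolved quotients of hypersurfaces in a product of three elliptic curves. The last ones are quotients of a product of two curves by the symmetric group $\mathcal{S}_4$.
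\end{abstract}

\section*{Introduction}

Let $S$ be a minimal surface of general type whose canonical map is generically finite onto its image, and let $d$ be its degree. The Bogomolov--Miyaoka--Yau inequality implies $d \leq 36$, and $d \leq 9$ when $\chi(\mO_S)$ is large; see \cite{Pe78}, \cite{Be79}. In their survey \cite{MP23}, Mendes Lopes and Pardini asked whether every integer between $2$ and $36$ is the degree of a canonical map.

Examples with $d \leq 9$ are collected in \cite{MP23}. Persson \cite{Pe78} obtained $d=16$, Rito obtained $d=24$ in \cite{Ri17} and $d=27,\,36$ in \cite{Ri22}, and Bin \cite{Bin21} obtained $d=20$. Quotients of products of two curves gave $d=32$ (Gleissner, Pignatelli and Rito \cite{GPR22}), $d=10,\,11,\,14$ (Fallucca and Gleissner \cite{FG23}) and $d=12,\,13,\,15,\,18$ (Fallucca \cite{Fa24a}). Fallucca \cite{Fa24b} then classified the regular product-quotient surfaces with $p_g=3$ and $23 \leq K^2 \leq 32$, and found further examples among them. We know of no earlier example with $d=17$, $19$, $21$, $23$ or $26$. Here we show that these five values occur.

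\begin{teo}
For every $d \in \{12,13,\ldots,24\} \cup \{26\}$ there is a minimal surface $S$ of general type, with $p_g(S)=3$ and $q(S)=0$, whose canonical map is a dominant map to $\mP^2$ of degree $d$. The examples have the following invariants.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $K_S^2$ & \emph{Base scheme of} $|K_S|$ & \emph{Birational model of} $S$ \\
\hline \hline
$12, \ldots, 24$ & $d$ & \emph{empty} & $X/\{\pm 1\}$, \; $X \subset E_1 \times E_2 \times E_3$ \\
\hline
$26$ & $32$ & \emph{six reduced points} & $(C \times D)/\mathcal{S}_4$, \; $g(C)=9$, $g(D)=13$ \\
\hline
\end{tabular}
\end{center}
In particular, in view of \emph{\cite{MP23}} and \emph{\cite{FG23}}, every integer $2 \leq d \leq 24$ is the degree of the canonical map of a surface of general type.
\end{teo}

In both constructions a finite group acts on a product of curves, and the degree is determined by a local computation at points where a stabilizer is nontrivial.

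For $d \leq 24$ we start from a hypersurface $X$ of multidegree $(2,2,2)$ in a product of elliptic curves. Such hypersurfaces occur in Inoue's description of the Burniat surfaces \cite{In94}. We divide only by $-1$. The invariant canonical forms are then the restrictions of the constant $2$-forms, so the canonical map of the quotient is induced by the Gauss map of $X$. Each $2$-torsion point on $X$ gives a singularity $\frac{1}{4}(1,1)$ of the quotient and lowers $K_S^2$ by one. This way of lowering $K^2$ goes back to Burniat and was used systematically by Catanese \cite{Ca99}. In our situation it creates no base points, and the number of such singularities can be prescribed.

For $d=26$ we use a free action of $\mathcal{S}_4$ on $C \times D$. The resulting surfaces have $K^2=32$ and $p_g=3$, so they fall within the scope of the classification in \cite{Fa24b}; our contribution is the determination of their canonical base scheme. The curve $D$ is chosen so that a certain vector bundle of rank three on $D/\mathcal{S}_4$ is trivial. This reduces the problem to a computation on $C$, which depends on a parameter $a$. The degree turns out to be $32$ unless $a^2=-2$, in which case it is $26$.

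We do not answer the question of \cite{MP23} in its whole range. The values $25$, $28$, $29$, $30$, $31$, $33$, $34$, $35$ are not reached by our constructions; see Section \ref{sec-open}.

\bigskip
\noindent $\mathbf{Notations \; and \; conventions}$. We work over $\mC$. For a smooth projective surface $S$ we write $p_g(S)=h^0(S,K_S)$ and $q(S)=h^1(S,\mO_S)$. We also use the following terminology.
\begin{itemize}
\item A \emph{net} is the linear system given by a three-dimensional space of sections of a line bundle.
\item A \emph{node} of a surface is an ordinary double point.
\item $\mathcal{S}_n$ is the symmetric group on $n$ letters and $\mathrm{sgn}$ is its sign character.
\item If an involution acts linearly on a vector space $W$, then $W^+$ and $W^-$ are its eigenspaces for $+1$ and $-1$.
\item $\rho$ is a primitive cube root of unity.
\end{itemize}

\section{Preliminaries on nets and Galois covers}

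This section contains the two elementary tools that we need.

\begin{lemma} \label{net}
Let $S$ be a smooth projective surface and let $\Lambda \subseteq |L|$ be a net whose base scheme consists of $b \geq 0$ reduced points. If $L^2>b$, then $\Lambda$ defines a dominant rational map to $\mP^2$ of degree $L^2-b$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the blow-up of the base points and let $E$ be its exceptional divisor. The base ideal generates $\mO(-E)$, so $\sigma^*\Lambda-E$ is base point free. Its self-intersection is $L^2-b$.
\end{proof}

Let $p \colon D \lr \mP^1$ be a Galois cover of smooth projective curves with group $G$, and assume that every nontrivial stabilizer has order $2$. To a representation $W$ of $G$ we attach the vector bundles
\begin{equation*}
\mE(W)=(p_*\mO_D \otimes W)^G, \qquad \mF(W)=(p_*\omega_D \otimes W)^G
\end{equation*}
on $\mP^1$. Both have rank $\dim W$.

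Let $y \in D$. If the stabilizer of $y$ is trivial, restriction to a small neighbourhood of $y$ identifies these bundles with $\mO_D \otimes W$ and $\omega_D \otimes W$. Suppose instead that the stabilizer is $\langle \tau \rangle$. Choose a local coordinate $w$ at $y$ with $\tau^*w=-w$, so that $t=w^2$ is a local coordinate at $p(y)$. Local sections of our bundles are the $\tau$-invariant sections near $y$. Hence the analytic stalks are
\begin{equation} \label{stalks}
\mE(W)_{p(y)}=\mC\{t\} \otimes (W^+ \oplus wW^-), \qquad
\mF(W)_{p(y)}=\mC\{t\} \otimes (W^- \oplus wW^+)\,dw.
\end{equation}

\begin{lemma} \label{bundles}
In the situation above, the following hold.
\begin{itemize}
\item[$(i)$] $\mF(W) \cong \mE(W^*)^{\vee} \otimes \omega_{\mP^1}$.
\item[$(ii)$] If $\dim W^-=1$ for every nontrivial stabilizer, then $\bigwedge^2 \mE(W) \cong \mE(\bigwedge^2 W)$.
\end{itemize}
\end{lemma}

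\begin{proof}
Contraction gives a pairing $\mE(W^*) \otimes \mF(W) \lr (p_*\omega_D)^G=\omega_{\mP^1}$, which is perfect away from the branch points. It is perfect at the branch points by \eqref{stalks}, because $w\,dw=\frac{1}{2}dt$. This proves $(i)$.

The natural map $\bigwedge^2\mE(W) \lr \mE(\bigwedge^2W)$ is an isomorphism away from the branch points. If $\dim W^-=1$, then $(\bigwedge^2W)^+=\bigwedge^2W^+$ and $(\bigwedge^2W)^-=W^+ \otimes W^-$. So \eqref{stalks} shows that it is an isomorphism at the branch points as well.
\end{proof}

\section{The case $12 \leq d \leq 24$} \label{sec-24}

Let $B_1,B_2,B_3 \subset \mC^*$ be subsets with four elements each, and set
\begin{equation*}
k=\#\{(b_1,b_2,b_3) \in B_1 \times B_2 \times B_3 \; | \; b_1b_2b_3=1\}.
\end{equation*}
Notice that $k \leq 16$. Let $x_i \colon E_i \lr \mP^1$ be the double cover branched over $B_i$. We take a ramification point as the origin of the elliptic curve $E_i$. Then the covering involution is $-1$ and the ramification points are the $2$-torsion points. Put
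\begin{equation*}
A=E_1 \times E_2 \times E_3, \qquad \pi=(x_1,x_2,x_3) \colon A \lr (\mP^1)^3,
\end{equation*}
and let $\iota$ be multiplication by $-1$ on $A$. Writing $x_i=s_i/t_i$ in homogeneous coordinates, we define
\begin{equation*}
Y=\{s_1s_2s_3=t_1t_2t_3\} \subset (\mP^1)^3, \qquad X=\pi^*Y \subset A.
\end{equation*}
The morphism $\pi$ is finite of degree $8$ and $Y^3=6$. Hence $X$ is an $\iota$-invariant ample divisor with $X^3=48$.

\begin{lemma} \label{nodes}
The divisor $X$ contains exactly $k$ fixed points of $\iota$. They are nodes of $X$, and $X$ is smooth elsewhere. In particular $X$ is irreducible.
\end{lemma}

\begin{proof}
The fixed points of $\iota$ correspond bijectively, under $\pi$, to the points of $B_1 \times B_2 \times B_3$. This gives the first assertion.

The surface $Y$ is smooth. Indeed, at a singular point all products $s_is_j$ and $t_it_j$ with $i \neq j$ would vanish. Then two of the $s_i$ and two of the $t_i$ would vanish, which is impossible.

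Now take $P \in X$ and let $J=\{j \; | \; x_j(P) \notin B_j\}$. Suppose that $J \neq \emptyset$. Freezing the coordinates whose index is not in $J$, the equation of $Y$ becomes
\begin{equation*}
c\prod_{j \in J}s_j=\prod_{j \in J}t_j, \qquad c \neq 0.
\end{equation*}
According to whether $|J|=1$, $2$ or $3$, this defines a reduced point, the graph of an automorphism of $\mP^1$, or $Y$ itself. In each case it is a smooth hypersurface of $(\mP^1)^J$. The maps $x_j$ with $j \in J$ are \'etale at $P$, so $X$ is smooth at $P$.

If $J=\emptyset$, then $P$ is fixed by $\iota$. There are local coordinates $u_i$ with $x_i=b_i(1+u_i^2)$, where $b_1b_2b_3=1$. The equation of $X$ becomes $\prod_i(1+u_i^2)=1$. Its initial form is $u_1^2+u_2^2+u_3^2$, so $P$ is a node.

Finally, $X$ is normal, and it is connected because it is ample. Hence it is irreducible.
\end{proof}

Let $\sigma \colon \widetilde{X} \lr X$ be the blow-up of the nodes. Its exceptional divisor $N$ is a disjoint union of $k$ curves of self-intersection $-2$, and $K_{\widetilde{X}}=\sigma^*K_X$. The differential of $\iota$ at a fixed point is the scalar $-1$. Therefore the lift of $\iota$ to $\widetilde{X}$ fixes $N$ pointwise, and it has no other fixed points. It follows that
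\begin{equation*}
S:=\widetilde{X}/\langle \iota \rangle
\end{equation*}
is smooth. It is the minimal resolution of $X/\langle \iota \rangle$, whose singularities are $k$ points of type $\frac{1}{4}(1,1)$.

\begin{proposition} \label{prop-24}
The surface $S$ is minimal of general type, with
\begin{equation*}
p_g(S)=3, \qquad q(S)=0, \qquad K_S^2=24-k.
\end{equation*}
Its canonical system is base point free, and its canonical map has degree $24-k$.
\end{proposition}

\begin{proof}
Let $\varpi \colon \widetilde{X} \lr S$ be the quotient map. The ramification formula reads
\begin{equation} \label{ram}
\varpi^*K_S=\sigma^*K_X-N.
\end{equation}
By adjunction $K_X^2=X^3=48$. Hence $2K_S^2=48-2k$.

Let $z_1,z_2,z_3$ be flat coordinates on $A$, and consider the restrictions to $X$ of the three forms $dz_i \wedge dz_j$. If $h$ is a local equation of $X$, then $\omega_X$ is locally generated by the residue $\theta$ of $h^{-1}dz_1 \wedge dz_2 \wedge dz_3$, and
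\begin{equation*}
(dz_i \wedge dz_j)|_X=\pm \frac{\partial h}{\partial z_l}\,\theta, \qquad \{i,j,l\}=\{1,2,3\}.
\end{equation*}
The partial derivatives of $h$ generate the unit ideal at a smooth point of $X$, and the maximal ideal at a node. So the pull-backs of the three forms to $\widetilde{X}$ generate the subsheaf $\omega_{\widetilde{X}}(-N)$. The forms are $\iota$-invariant, hence they descend to $S$, and by \eqref{ram} they generate $\omega_S$.

Thus $|K_S|$ is base point free. Since $K_S^2>0$, the surface $S$ is minimal of general type and its canonical image is a surface. In particular $p_g(S) \geq 3$.

For the opposite inequality we use the $\iota$-equivariant residue sequence
\begin{equation*}
H^0(A,\omega_A(X)) \lr H^0(X,\omega_X) \lr H^1(A,\omega_A).
\end{equation*}
An element of the first space has the form $g\,dz_1 \wedge dz_2 \wedge dz_3$, where $g$ is a rational function with $\mathrm{div}(g)+X \geq 0$. We have
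\begin{equation*}
h^0(A,\mO_A(X))=\frac{X^3}{6}=8=h^0((\mP^1)^3,\mO(Y)).
\end{equation*}
So every such $g$ is pulled back from $(\mP^1)^3$, and is therefore $\iota$-invariant. The form $dz_1 \wedge dz_2 \wedge dz_3$ is anti-invariant, hence $\iota$ acts as $-1$ on $H^0(A,\omega_A(X))$. Consequently $H^0(S,\omega_S)=H^0(X,\omega_X)^+$ injects into $H^1(A,\omega_A)$, which has dimension $3$. This proves $p_g(S)=3$.

By Kodaira vanishing, restriction gives an isomorphism $H^1(A,\mO_A) \cong H^1(X,\mO_X)$, and $\iota$ acts on this space as $-1$. Nodes are rational singularities, so $q(S)=\dim H^1(X,\mO_X)^+=0$. The degree of the canonical map is given by Lemma \ref{net} with $b=0$.
\end{proof}

\begin{corollary} \label{cor-24}
Every integer $12 \leq d \leq 24$ is the degree of the canonical map of a minimal surface of general type with $p_g=3$, $q=0$ and $K^2=d$.
\end{corollary}

\begin{proof}
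By Proposition \ref{prop-24} it suffices to realize every $k$ between $0$ and $12$. Take
\begin{equation*}
B_1=B_2=\{1,2,4,8\}, \qquad B_3=\{2^{-m} \; | \; m \in M\},
\end{equation*}
where $M$ is a set of four integers. Let $\nu(m)$ be the number of pairs $(b_1,b_2) \in B_1 \times B_2$ with $b_1b_2=2^m$. Then $\nu(m)=1,2,3,4,3,2,1$ for $m=0,\ldots,6$, and $\nu(m)=0$ otherwise. We have $k=\sum_{m \in M}\nu(m)$. Choose $M$ by completing the set $M_0$ in the table below with negative integers.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$M_0$ & $k$ & $d$ & $M_0$ & $k$ & $d$ \\
\hline \hline
$\emptyset$ & $0$ & $24$ & $\{2,3\}$ & $7$ & $17$ \\ \hline
$\{0\}$ & $1$ & $23$ & $\{0,2,3\}$ & $8$ & $16$ \\ \hline
$\{1\}$ & $2$ & $22$ & $\{1,2,3\}$ & $9$ & $15$ \\ \hline
$\{2\}$ & $3$ & $21$ & $\{2,3,4\}$ & $10$ & $14$ \\ \hline
$\{3\}$ & $4$ & $20$ & $\{0,2,3,4\}$ & $11$ & $13$ \\ \hline
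$\{0,3\}$ & $5$ & $19$ & $\{1,2,3,4\}$ & $12$ & $12$ \\ \hline
$\{1,3\}$ & $6$ & $18$ & & & \\ \hline
\end{tabular}
\end{center}
\end{proof}

\section{The case $d=26$} \label{sec-26}

Let $G$ be the group of signed permutation matrices of size $3$ and determinant $1$. It acts on $V=\mC^3$, whose coordinates we denote by $X_0,X_1,X_2$, and it preserves the standard symmetric bilinear form. It is the rotation group of the cube, so $G \cong \mathcal{S}_4$. If $U$ is the three-dimensional summand of the permutation representation of $\mathcal{S}_4$, then
\begin{equation*}
V \cong U \otimes \mathrm{sgn} \cong {\textstyle\bigwedge^2} U.
\end{equation*}
The transpositions and the $4$-cycles of $\mathcal{S}_4$ are, respectively, the conjugates of
\begin{equation*}
\tau(X_0,X_1,X_2)=(-X_0,X_2,X_1) \qquad \textrm{and} \qquad \gamma(X_0,X_1,X_2)=(X_0,-X_2,X_1).
\end{equation*}
In terms of the standard basis, the eigenspaces of $\tau$ are
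\begin{equation} \label{eigen}
V^-=\langle e_0,\,e_1-e_2 \rangle, \qquad V^+=\langle e_1+e_2 \rangle.
\end{equation}

\subsection{The curve $D$}

The transpositions $(12),(12),(23),(23),(34),(34)$ generate $\mathcal{S}_4$ and their product is $1$. By the Riemann Existence Theorem there is a connected $G$-cover $p \colon D \lr \mP^1$, branched over any six given points, whose nontrivial stabilizers are generated by transpositions. It has $6 \cdot 12=72$ ramification points, so $g(D)=13$.

\begin{proposition} \label{trivial}
For this cover we have $\mF(V) \cong \mO_{\mP^1}^{\oplus 3}$.
\end{proposition}

\begin{proof}
The induced cover $\varphi \colon D/\mathcal{S}_3 \lr \mP^1$ has degree $4$ and six simple ramification points. Hence $D/\mathcal{S}_3$ is rational. From $\varphi_*\mO=\mO_{\mP^1} \oplus \mE(U)$ we obtain $H^0(\mE(U))=H^1(\mE(U))=0$, that is, $\mE(U) \cong \mO_{\mP^1}(-1)^{\oplus 3}$.

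Transpositions act on $U$ as reflections. So Lemma \ref{bundles} $(ii)$ gives $\mE(V) \cong \mO_{\mP^1}(-2)^{\oplus 3}$. Since $V$ is self-dual, the result follows from Lemma \ref{bundles} $(i)$.
\end{proof}

\begin{corollary} \label{frame}
The space $(H^0(D,\omega_D) \otimes V)^G$ has dimension $3$. Let $\eta_1,\eta_2,\eta_3$ be a basis, and let $\mathcal{M} \subset \omega_D \otimes V$ be the $\mO_D$-submodule that they generate. Then $\mathcal{M}=\omega_D \otimes V$ away from the ramification points of $p$. At a ramification point $y$, in the notation of \eqref{stalks}, we have
\begin{equation*}
\mathcal{M}_y=\mO_{D,y} \otimes (V^- \oplus wV^+)\,dw.
\end{equation*}
\end{corollary}

\begin{proof}
By Proposition \ref{trivial}, the $\eta_j$ form a basis of every stalk of $\mF(V)$. Now apply \eqref{stalks}.
\end{proof}

\subsection{The curve $C$}

Fix $a \in \mC \setminus \{\pm 1, \pm 2\}$ and write $a=v+v^{-1}$. The condition on $a$ means that $v^6 \neq 1$. For $k \in \mZ/3\mZ$ define rational functions of a variable $u$ by
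\begin{equation*}
q_k=\rho^ku-\frac{1}{\rho^ku}, \qquad r_k=\rho^ku+\frac{1}{\rho^ku}-a, \qquad f_k=q_kr_k, \qquad F_k=q_k^3r_k.
\end{equation*}
The zeros of $q_k$ are $\pm\rho^{-k}$, and those of $r_k$ are $v^{\pm 1}\rho^{-k}$. As $k$ varies these are twelve distinct points, because $v^6 \neq 1$. Each $q_k$ and each $r_k$ has simple poles at $0$ and $\infty$. Moreover
\begin{equation} \label{sym}
F_k(\rho u)=F_{k+1}(u), \qquad F_k(u^{-1})=-F_{-k}(u).
\end{equation}

Let $C$ be the smooth projective curve with function field
\begin{equation*}
\mC(u)(\xi_1,\xi_2), \qquad \xi_1^2=F_1/F_0, \quad \xi_2^2=F_2/F_0.
\end{equation*}
None of the ratios $F_i/F_j$ with $i \neq j$ is a square in $\mC(u)$. So $u \colon C \lr \mP^1$ is a connected $(\mZ/2\mZ)^2$-cover. It is branched exactly over the twelve points above, and each of them has two preimages. The Riemann--Hurwitz formula gives $g(C)=9$. We set $\xi_0=1$ and
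\begin{equation*}
\psi=[\xi_0:\xi_1:\xi_2] \colon C \lr \mP^2.
\end{equation*}

The transformations $u \mapsto \rho u$ and $u \mapsto u^{-1}$ generate a group isomorphic to $\mathcal{S}_3$. By \eqref{sym}, the map $[F_0:F_1:F_2] \colon \mP^1 \lr \mP^2$ intertwines its action with the permutation action on the coordinates. Forgetting signs gives a homomorphism $G \lr \mathcal{S}_3$. Hence $G$ acts on $\mP^1 \times \mP^2$ and preserves the curve
\begin{equation*}
[X_0^2:X_1^2:X_2^2]=[F_0(u):F_1(u):F_2(u)],
\end{equation*}
whose normalization is $C$. In this way $G$ acts faithfully on $C$, the map $\psi$ is equivariant, and $C/G \cong \mP^1$. Both $\tau$ and $\gamma$ lie over $u \mapsto u^{-1}$.

\begin{lemma} \label{free}
Transpositions act on $C$ without fixed points. The element $\gamma$ fixes the points lying over $u=1$.
\end{lemma}

\begin{proof}
A fixed point of $\tau$ must lie over $u=\pm 1$. There we have $F_0=0$ and, by \eqref{sym}, $F_1=-F_2 \neq 0$. So $\psi$ sends the two points over each of these values to $[0:1:i]$ and $[0:1:-i]$. These points of $\mP^2$ are exchanged by $\tau$ and fixed by $\gamma$.
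\end{proof}

\begin{proposition} \label{forms}
There are linearly independent holomorphic $1$-forms $\alpha_0,\alpha_1,\alpha_2$ on $C$ with the following properties.
\begin{itemize}
\item[$(i)$] They have no common zero, and $\psi=[\alpha_0:\alpha_1:\alpha_2]$.
\item[$(ii)$] The form $\alpha_0$ has triple zeros at the points over $u=\pm 1$, simple zeros at the points over $u=v^{\pm 1}$, and no other zeros.
\item[$(iii)$] The $V$-valued form $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ is $G$-equivariant.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\delta=\xi_1\xi_2F_0/(q_1q_2)$ on $C$ satisfies $\delta^2=f_1f_2$. Put
\begin{equation*}
\alpha_k=\xi_k\,\frac{q_0}{\delta}\,\frac{du}{u}, \qquad k=0,1,2.
\end{equation*}
These forms are linearly independent, since $1,\xi_1,\xi_2$ are. For $\{k,l,m\}=\{0,1,2\}$ we have
\begin{equation*}
\alpha_k^{\otimes 2}=\frac{q_k^2}{f_lf_m}\left(\frac{du}{u}\right)^{\otimes 2}.
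\end{equation*}
Over $u=0$ and $u=\infty$ the cover is unramified, and the right-hand side has order $-2+4-2=0$. At a ramification point, $du$ has a simple zero, and a function of $u$ with a simple zero acquires a double zero. Hence $\alpha_k$ has order $0$ over the zeros of $f_l$ and $f_m$, order $1$ over the zeros of $r_k$, and order $3$ over the zeros of $q_k$. It has order $0$ at all other points. This proves $(i)$ and $(ii)$.

By $(i)$ there is an isomorphism $\psi^*\mO_{\mP^2}(1) \cong \omega_C$ sending $X_k$ to $\alpha_k$. Two $G$-linearizations of a line bundle on $C$ differ by a character. So there is a character $\varepsilon$ of $G$, either trivial or equal to $\mathrm{sgn}$, such that
\begin{equation*}
g^*\alpha=\varepsilon(g)\,g \cdot \alpha \qquad \textrm{for all } g \in G.
\end{equation*}
In particular $\gamma^*\alpha_0=\varepsilon(\gamma)\alpha_0$. Take a point over $u=1$, which is fixed by $\gamma$ by Lemma \ref{free}, and a local coordinate $z$ there with $\gamma^*z=\pm iz$. By $(ii)$, the leading term of $\alpha_0$ is a nonzero multiple of $z^3dz$, which is $\gamma$-invariant. So $\varepsilon(\gamma)=1$. Since $\mathrm{sgn}(\gamma)=-1$, the character $\varepsilon$ is trivial.
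\end{proof}

The next computation is the only place where the value of $a$ matters.

\begin{lemma} \label{zeros}
If $a^2 \neq -2$, the forms $\alpha_0$ and $\alpha_1-\alpha_2$ have no common zero. If $a^2=-2$, they have exactly two common zeros, and both are simple zeros of $\alpha_0$.
\end{lemma}

\begin{proof}
We go through the zeros of $\alpha_0$ listed in Proposition \ref{forms}. Over $u=\pm 1$ we have $\alpha_1/\alpha_2=\pm i$, so $\alpha_1-\alpha_2$ does not vanish there.

Let now $u=v$ or $u=v^{-1}$. At the two points of $C$ over this value, the function $\alpha_1/\alpha_2=\xi_1/\xi_2$ takes the two opposite square roots of the nonzero number $F_1(u)/F_2(u)$. So $\alpha_1-\alpha_2$ vanishes at exactly one of them if $F_1(u)=F_2(u)$, and at neither otherwise. Substituting $a=u+u^{-1}$ in the definitions, we find
\begin{equation*}
r_1=(\rho^2-\rho)\,q_2, \qquad r_2=(\rho-\rho^2)\,q_1, \qquad q_1^2+q_2^2=-(u^2+u^{-2})-4=-(a^2+2).
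\end{equation*}
Therefore, at both values $u=v^{\pm 1}$,
\begin{equation*}
F_1-F_2=(\rho^2-\rho)\,q_1q_2\,(q_1^2+q_2^2)=(\rho-\rho^2)\,q_1q_2\,(a^2+2).
\end{equation*}
Since $q_1q_2 \neq 0$ at these values, the lemma follows.
\end{proof}

\subsection{The canonical map of the quotient}

The nontrivial stabilizers on $D$ are generated by transpositions, and these act freely on $C$ by Lemma \ref{free}. So the diagonal action of $G$ on $C \times D$ is free, and
\begin{equation*}
S:=(C \times D)/G
\end{equation*}
is a smooth surface with ample canonical class.

\begin{proposition} \label{prop-26}
The surface $S$ has $K_S^2=32$, $p_g(S)=3$ and $q(S)=0$.
\begin{itemize}
\item[$(i)$] If $a^2 \neq -2$, then $|K_S|$ is base point free and the canonical map has degree $32$.
\item[$(ii)$] If $a^2=-2$, then the base scheme of $|K_S|$ consists of six reduced points and the canonical map has degree $26$.
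\end{itemize}
\end{proposition}

\begin{proof}
Since the action is free,
\begin{equation*}
\chi(\mO_S)=\frac{(g(C)-1)(g(D)-1)}{|G|}=\frac{8 \cdot 12}{24}=4, \qquad K_S^2=8\chi(\mO_S)=32.
\end{equation*}
Both $C/G$ and $D/G$ are rational, so $q(S)=0$ and $p_g(S)=3$.

Write the forms of Corollary \ref{frame} in coordinates as $\eta_j=(\eta_{j0},\eta_{j1},\eta_{j2})$, and set
\begin{equation*}
\Omega_j=\sum_{k=0}^2 \alpha_k \wedge \eta_{jk} \; \in H^0(C \times D,\omega_{C \times D}), \qquad j=1,2,3.
\end{equation*}
The forms $\alpha$ and $\eta_j$ are equivariant and $G$ preserves the bilinear form on $V$. Hence the $\Omega_j$ are $G$-invariant. They are linearly independent by the K\"unneth formula, because the $\alpha_k$ are linearly independent and so are the $\eta_j$. Thus they descend to a basis of $H^0(S,\omega_S)$.

Let $\mathcal{I}$ be the ideal of their common zeros on $C \times D$. We compute it at a point $(x,y)$, after trivializing $\omega_C$ near $x$ and $\omega_D$ near $y$. It is generated by the scalar products of $\alpha$ with the elements of $\mathcal{M}_y$.

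If $y$ is not a ramification point of $p$, then Corollary \ref{frame} gives $\mathcal{I}_{(x,y)}=(\alpha_0,\alpha_1,\alpha_2)$. This is the unit ideal by Proposition \ref{forms} $(i)$.

If $y$ is a ramification point, we may translate by an element of $G$ and assume that its stabilizer is $\langle \tau \rangle$. By Corollary \ref{frame} and \eqref{eigen},
\begin{equation*}
\mathcal{I}_{(x,y)}=\big(\alpha_0,\;\alpha_1-\alpha_2,\;w(\alpha_1+\alpha_2)\big).
\end{equation*}
This is a proper ideal if and only if $x$ is a common zero of $\alpha_0$ and $\alpha_1-\alpha_2$. In that case $\alpha_1+\alpha_2$ is a unit, because the three forms have no common zero. Moreover $\alpha_0$ is a local coordinate on $C$ at $x$, by Lemma \ref{zeros}. So $\mathcal{I}_{(x,y)}$ is the maximal ideal.

By Lemma \ref{zeros}, the base scheme on $C \times D$ is empty if $a^2 \neq -2$. If $a^2=-2$, it consists of two reduced points for each of the $72$ ramification points of $p$. The map $C \times D \lr S$ is \'etale of degree $24$, so in this case the base scheme of $|K_S|$ consists of $144/24=6$ reduced points. Lemma \ref{net} gives the degrees $32$ and $32-6=26$.
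\end{proof}

The value $a=\sqrt{-2}$ is admissible, since it is different from $\pm 1$ and $\pm 2$. Corollary \ref{cor-24} and Proposition \ref{prop-26} therefore prove the Theorem.

\section{The cases which remain open} \label{sec-open}

Combining the Theorem with the results quoted in the Introduction, we have canonical maps of degree $d$ for
\begin{equation*}
2 \leq d \leq 24 \qquad \textrm{and} \qquad d=26,\,27,\,32,\,36.
\end{equation*}
We do not know whether the values $25$, $28$, $29$, $30$, $31$, $33$, $34$, $35$ occur. Neither family considered here can produce them. The surfaces of Section \ref{sec-24} have $K_S^2 \leq 24$, and Proposition \ref{prop-26} determines the degree for every surface of Section \ref{sec-26}.

\end{document}
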